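\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\im}{{\rm i}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of small energy stabilization in the NLS with a trapping potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuccagna and Maeda proved that, under a Fermi Golden Rule, a small $H^1$ solution of the cubic NLS with a potential having several eigenvalues splits asymptotically into at most one bound state and a free wave. We give a short proof of their theorem, with its original hypotheses and conclusions. The damping of the discrete modes is deduced, by Plancherel's theorem, from the boundedness of the mass of the radiation.
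\end{abstract}

\section{Introduction}

Let $H=-\Delta+V$. This paper concerns the small solutions of
\begin{equation}\label{eq:NLS}
\im u_t=Hu+|u|^2u,\quad (t,x)\in\R^{1+3},\qquad u(0)=u_0\in H^1 .
\end{equation}
We write $\langle f,g\rangle=\int_{\R^3}fg\,dx$, without conjugation, and $|m|=\sum_j|m_j|$ for $m\in\Z^n$. The hypotheses are those of Cuccagna and Maeda \cite{CM1}.
\begin{itemize}
\item[(H1)] $V$ is a real valued Schwartz function.
\item[(H2)] The eigenvalues of $H$ are $e_1<\dots<e_n<0$, and they are simple. There is no eigenvalue or resonance at $0$.
\item[(H3)] Set $\mathbf e=(e_1,\dots,e_n)$. For some integer $N>|e_1|/\min_{i>j}(e_i-e_j)$ we have $m\cdot\mathbf e\ne0$ whenever $m\in\Z^n$ and $0<|m|\le 4N+8$. (For $n=1$ take $N=1$.)
\item[(H4)] The Fermi Golden Rule (FGR) of \cite{CM1} holds. It is a condition on the coefficients of a normal form, and is recalled in \eqref{eq:H4}.
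\end{itemize}
We will work with the following explicit condition, which is implied by (H4), see Appendix \ref{app}.
\begin{itemize}
\item[(H4$'$)] For the finite set $\I_+$, the monomials $z^m$ and the constants $\Gamma_m\ge0$ of Sect.~\ref{sec:res}, there is $c>0$ such that
\[
\sum_{m\in\I_+}\Gamma_m|z^m|^2\ge c\sum_{m\in\I_+}|z^m|^2\quad\text{for all $z$ near $0$ in $\C^n$.}
\]
\end{itemize}

Let $\phi_j$ be a real eigenfunction for $e_j$ with $\|\phi_j\|_{L^2}=1$, and let $P_c$ be the orthogonal projection onto $\{\phi_1,\dots,\phi_n\}^\perp$. We use the spaces
\[
X=\langle x\rangle^{-2}H^2,\qquad Y=\langle x\rangle^{-2}L^2,\qquad \Sigma_2=H^2\cap Y,
\]
and indicate their real valued elements by a subscript $\R$. The next statement is classical; its proof is recalled in Sect.~\ref{sec:not}.

\begin{proposition}[Bound states]\label{prop:bs}
For each $j$ and for small $\sigma\in\R$, the system
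\begin{equation}\label{eq:bs}
(H-E)\varphi+\sigma\varphi^3=0,\qquad\langle\varphi,\phi_j\rangle=1
\end{equation}
has exactly one solution $(\varphi_j(\sigma),E_j(\sigma))$ near $(\phi_j,e_j)$ in $X_\R\times\R$. It is smooth in $\sigma$. Thus, for small $\zeta\in\C$, the function $Q_{j\zeta}:=\zeta\varphi_j(|\zeta|^2)$ solves $HQ+|Q|^2Q=E_j(|\zeta|^2)Q$.
\end{proposition}

\begin{definition}
For small $z\in\C^n$, let $\mathcal H_c[z]$ be the set of $\eta\in L^2$ such that
\begin{equation}\label{eq:orth}
\Re\langle\im\overline\eta,\partial_{\Re z_j}Q_{jz_j}\rangle=\Re\langle\im\overline\eta,\partial_{\Im z_j}Q_{jz_j}\rangle=0,\qquad j=1,\dots,n.
\end{equation}
\end{definition}

Call $(p,q)$ admissible if $2/p+3/q=3/2$ and $2\le q\le6$. We prove the following result, which under (H4) is Theorem 1.3 of \cite{CM1}.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)} and either {\rm(H4)} or {\rm(H4$'$)}. There are $\epsilon_0,C>0$ such that, if $\epsilon=\|u_0\|_{H^1}<\epsilon_0$, the solution of \eqref{eq:NLS} has at every time a unique decomposition
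\begin{equation}\label{eq:dec}
u(t)=\sum_{j=1}^nQ_{jz_j(t)}+\eta(t)
\end{equation}
with $z(t)$ small and $\eta(t)\in\mathcal H_c[z(t)]$, and the following statements hold.
\begin{itemize}
\item[(1)] There are $\eta_+\in H^1$ and $\rho_+\in[0,\infty)^n$, with at most one $\rho_{+j}$ different from $0$ and with $|\rho_+|+\|\eta_+\|_{H^1}\le C\epsilon$, such that
\[
\lim_{t\to+\infty}\|\eta(t)-e^{\im t\Delta}\eta_+\|_{H^1}=0,\qquad\lim_{t\to+\infty}|z_j(t)|=\rho_{+j}.
\]
\item[(2)] We have $\eta=\widetilde\eta+A$, where $\|\widetilde\eta\|_{L^p(\R_+,W^{1,q})}\le C\epsilon$ for all admissible $(p,q)$, $A(t)\in\Sigma_2$ for all $t\ge0$, and $\|A(t)\|_{\Sigma_2}\to0$ as $t\to+\infty$.
\item[(3)] We have $\|z\|_{L^\infty(\R_+)}\le C\epsilon$ and $\|\dot z_j+\im e_jz_j\|_{L^\infty(\R_+)}\le C\epsilon^2$.
\end{itemize}
\end{theorem}

The case $n=1$ is due to Gustafson, Nakanishi and Tsai \cite{GNT}. For $n=2$, $2e_2>e_1$ and localized data, the selection of one bound state was proved by Tsai and Yau \cite{TY} and by Soffer and Weinstein \cite{SW2}. The nonlinear FGR goes back to \cite{Sigal,BP,SW1}. The proof for general $n$ in \cite{CM1} rests on the Darboux theorem and on a Birkhoff normal form.

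Cuccagna and Maeda later simplified their proof twice. In \cite{CM2}, developing an idea from \cite{Maeda}, they replaced the normal form by an approximate quasi-periodic solution, the \emph{refined profile}. In \cite{CM3}, which is the simplest proof we know of, they also dispensed with the Darboux theorem. That proof takes the profile from \cite{CM2} and still looks for the damping in the equations of the discrete modes. It imposes symplectic orthogonality to the profile, inverts $P_c$ on the resulting moving subspace, and derives modulation equations from the differentiated profile equation. It then subtracts outgoing waves from the radiation and bounds the difference by a local decay estimate for $e^{-\im tH}(H-\lambda-\im0)^{-1}P_c$. The FGR computation and a continuity argument close the estimates.

We keep the refined profile and omit these other steps. Once the profile is subtracted, the radiation solves a linear Schr\"odinger equation driven, up to small errors, by finitely many sources $a(t)G$. Each $a$ is a monomial in the discrete modes and oscillates at nearly a fixed frequency $\lambda_0>0$. By the spectral theorem, the mass emitted by one source up to time $T$ is
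\[
\Big\|\int_0^Te^{\im tH}a(t)P_cG\,dt\Big\|_{L^2}^2=\int_0^\infty\Big|\int_0^Te^{\im t\lambda}a(t)\,dt\Big|^2\langle\delta(H-\lambda)G,\overline G\rangle\,d\lambda .
\]
The left side is controlled by the mass of the radiation, which is bounded a priori. If the spectral density is positive at $\lambda_0$, the right side controls $\|a\|_{L^2(0,T)}^2$ by Plancherel's theorem. Lemma \ref{lem:key} makes this precise. No dissipative term has to be identified in the equations of the discrete modes, and a crude upper bound on their right hand sides is enough. For this reason the fixed projection $P_c$ can be used throughout.

The observation that a bounded field forces the time spectrum of its source to be square integrable over the continuous spectrum is found in the work of Komech and Komech on global attractors, see \cite[Sect.~2]{KK}. Also related is the functional of Kowalczyk and Martel \cite{KM}, extended to many modes in \cite{CMS}. In one dimension it extracts the damping by testing the radiation against a truncated generalized eigenfunction, in combination with virial estimates. Our contribution is the finite time inequality of Lemma \ref{lem:key} and the fact that, together with the Strichartz estimates, it closes the argument. The profile in Lemma \ref{lem:prof} and the coordinates $(w,f)$ of Sect.~\ref{sec:disp} are those of \cite{CM2}, with a cruder choice of indices. We construct them from scratch.

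The papers \cite{CM2,CM3} allow more general nonlinearities. On the other hand they assume that the $e_j$ are rationally independent and that $\Gamma_m>0$ for every minimal resonant index, and \cite{CM2,CM3} both remark that the coefficients in (H4) are hard to relate to the $\phi_j$. Condition (H4$'$) lets some of these $\Gamma_m$ vanish, since for example $|\overline z_1z_2z_3|\le|\overline z_1z_2^2|+|\overline z_1z_3^2|$. Appendix \ref{app} shows that (H4$'$) is exactly (H4) restricted to a neighborhood of the origin. The appendix has to quote the form of the coordinates in which (H4) is stated. The proof under (H4$'$), in Sect.~\ref{sec:setup}--\ref{sec:disp}, uses no result of \cite{CM1,CM2,CM3}.

\section{Notation, resonant sets and coordinates}\label{sec:setup}

\subsection{Notation and standard facts}\label{sec:not}

The constants in $\lesssim$ and $O(\cdot)$ never depend on $\epsilon$ or on time. We denote by $\delta_1,\dots,\delta_n$ the standard basis of $\Z^n$, by $D$ the real differential, and we set $z\cdot\phi=\sum_jz_j\phi_j$. The space $X$ is an algebra, and it embeds in $\Sigma_2$, $W^{1,6/5}$ and $W^{1,6}$. Hence $H^{-1}$ and $L^6$ embed in its dual $X'$. We use three standard results.

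\smallskip\noindent\emph{The Cauchy problem} \cite[Ch.~4 and 6]{Caz}. Problem \eqref{eq:NLS} has a unique solution in $C(\R,H^1)\cap C^1(\R,H^{-1})$. It belongs to $L^2_{\rm loc}(\R,W^{1,6})$, and it conserves $\|u\|_{L^2}^2$ and $\langle Hu,\overline u\rangle+\frac12\|u\|_{L^4}^4$. As $V$ is bounded, it follows that for $\epsilon\le1$
\begin{equation}\label{eq:apriori}
\|u(t)\|_{H^1}+\|\dot u(t)\|_{H^{-1}}\lesssim\epsilon\quad\text{for all }t.
\end{equation}

\smallskip\noindent\emph{Strichartz estimates} \cite{KT,Yajima}. For every interval $I$,
\begin{equation}\label{eq:dual}
\Big\|\int_Ie^{\im tH}P_ch(t)\,dt\Big\|_{H^1}\lesssim\|h\|_{L^2(I,W^{1,6/5})}.
\end{equation}
If $0\in I$, $f=P_cf$ and $\im\dot f=Hf+h$, then for all admissible $(p,q)$
\begin{equation}\label{eq:str}
\|f\|_{L^p(I,W^{1,q})}\lesssim\|f(0)\|_{H^1}+\|h\|_{L^2(I,W^{1,6/5})}.
\end{equation}
Both estimates also hold with $(H,P_c)$ replaced by $(-\Delta,1)$.

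\smallskip\noindent\emph{Limiting absorption} \cite{Agmon}. For $G\in Y$ and $\lambda>0$, the quantity
\[
[G]_\lambda^2:=\langle\delta(H-\lambda)G,\overline G\rangle=\pi^{-1}\Im\langle(H-\lambda-\im0)^{-1}G,\overline G\rangle
\]
is well defined and continuous in $\lambda$. Each $[\,\cdot\,]_\lambda$ is a seminorm with $[\overline G]_\lambda=[G]_\lambda$, and for bounded Borel functions $b$
\begin{equation}\label{eq:spec}
\|b(H)P_cG\|_{L^2}^2=\int_0^\infty|b(\lambda)|^2[G]_\lambda^2\,d\lambda .
\end{equation}

We also need an elementary fact about negative energies.

\begin{lemma}\label{lem:ell}
If $\lambda<0$ is not an eigenvalue, then $H-\lambda:X_\R\to Y_\R$ is an isomorphism. Moreover $\phi_j\in X$, and
\begin{equation}\label{eq:border}
(\varphi,E)\mapsto\big((H-e_j)\varphi-E\phi_j,\ \langle\varphi,\phi_j\rangle\big)
\end{equation}
is an isomorphism from $X_\R\times\R$ to $Y_\R\times\R$.
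\end{lemma}

\begin{proof}
For $\lambda<0$, the kernel $e^{-\sqrt{-\lambda}|x|}/(4\pi|x|)$ of $(-\Delta-\lambda)^{-1}$ and its gradient belong to $\langle x\rangle^{-2}L^1$. So $-\Delta-\lambda:X\to Y$ is an isomorphism, and $\phi_j=-(-\Delta-e_j)^{-1}V\phi_j\in X$. Since $V:X\to Y$ is compact, the two operators in the statement are Fredholm of index $0$. The first is injective by assumption. If $(\varphi,E)$ is in the kernel of the second, pairing with $\phi_j$ gives $E=0$, and then $\varphi=0$ because $e_j$ is simple.
\end{proof}

The linearization of \eqref{eq:bs} at $\sigma=0$, $(\varphi,E)=(\phi_j,e_j)$ is \eqref{eq:border}. So Proposition \ref{prop:bs} follows from the implicit function theorem.

\subsection{Resonant sets}\label{sec:res}

For $m\in\Z^n$ and $z\in\C^n$ we set
\[
m_j^\pm=\max(\pm m_j,0),\qquad z^m=\prod_jz_j^{m_j^+}\overline z_j^{\,m_j^-},\qquad\lambda_m=m\cdot\mathbf e .
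\]

\begin{definition}
Let $\I=\{m\in\Z^n:\sum_jm_j=1\}$, and
\[
\I_\pm=\{m\in\I:\ |m|\le2N+1,\ \pm\lambda_m>0\},\qquad W(z)=\sum_{m\in\I_+}|z^m| .
\]
\end{definition}

The length $|m|$ of $m\in\I$ is odd. The elements of length $1$ are the $\delta_j$, which lie in $\I_-$. So $|m|\ge3$ on $\I_+$.

\begin{lemma}\label{lem:comb}
\begin{itemize}
\item[(1)] The numbers $\lambda_m$ with $m\in\I$ and $|m|\le2N+1$ are nonzero and pairwise distinct.
\item[(2)] If $m\in\I$ and $|m|>2N+1$, there is $m'\in\I_+$ with $|m_j'|\le|m_j|$ for all $j$. In particular $|z^m|\le|z|^2W(z)$ for $|z|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (1) follows from (H3). In case (2) we have $z^m=z_l\prod_{i=1}^kz_{a_i}\overline z_{b_i}$ with $k>N$ and $a_i\ne b_i$. Take $m'=\delta_l+\sum_{i=1}^N\pm(\delta_{a_i}-\delta_{b_i})$, with each sign chosen so that $\pm(e_{a_i}-e_{b_i})>0$. Then $|m'_j|\le|m_j|$, $|m'|\le2N+1\le|m|-2$, and $\lambda_{m'}\ge e_1+N\min_{i>j}(e_i-e_j)>0$.
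\end{proof}

\begin{definition}\label{def:G}
Set $\psi^0_{\delta_j}=\phi_j$. For $m\in\I_+\cup\I_-$ with $|m|\ge3$ define, by induction on $|m|$,
\[
G_m=\sum_{\substack{a,b,c\in\I_-\\ z^a\overline{z^b}z^c\equiv z^m}}\psi^0_a\psi^0_b\psi^0_c,\qquad\text{and, if $m\in\I_-$,}\quad\psi^0_m=-(H-\lambda_m)^{-1}G_m .
\]
For $m\in\I_+$ set $\Gamma_m=[G_m]_{\lambda_m}^2$.
\end{definition}

In the sum we have $|a|+|b|+|c|=|m|$, so only shorter indices occur. The resolvents exist by Lemmas \ref{lem:ell} and \ref{lem:comb}(1), and all these functions belong to $X_\R$. For example, if $n=2$ and $2e_2>e_1$, then (H4$'$) reduces to the familiar condition $[\phi_1\phi_2^2]_{2e_2-e_1}\neq0$.

\subsection{Coordinates}

\begin{lemma}[Refined profile]\label{lem:prof}
There are smooth maps $\Phi$ and $\omega$, defined near $0\in\C^n$ and with values in $X$ and $\R^n$ respectively, such that $\Phi(\zeta\delta_j)=Q_{j\zeta}$ and
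\begin{equation}\label{eq:Phi}
\|D\Phi(z)y-y\cdot\phi\|_X\lesssim|z|^2|y|\quad(y\in\C^n),\qquad|\omega(z)-\mathbf e|\lesssim|z|^2 .
\end{equation}
Moreover, with $\omega z:=(\omega_j(z)z_j)_j$, we have
\begin{equation}\label{eq:prof}
H\Phi+|\Phi|^2\Phi-\im D\Phi(z)(-\im\omega z)=\sum_{m\in\I_+}z^mG_m+\mathcal R(z),
\end{equation}
where $\|\mathcal R(z)\|_X\lesssim|z|^2W(z)$.
\end{lemma}

\begin{proof}
Put $s(z)=(|z_1|^2,\dots,|z_n|^2)$. If $a-b+c=m$, then $z^a\overline{z^b}z^c=s(z)^\kappa z^m$, where the $\kappa_j=\frac12(|a_j|+|b_j|+|c_j|-|m_j|)$ are nonnegative integers. So for $v=\sum_{m\in\I_-}z^m\psi_m$ with $\psi_m\in X_\R$ we have the finite expansion
\[
|v|^2v=\sum_{m\in\I}z^mg_m(s(z),\psi),\qquad g_m(s,\psi):=\sum_{\substack{a,b,c\in\I_-\\a-b+c=m}}s^\kappa\psi_a\psi_b\psi_c .
\]
Regard $s\in\R^n$ as a parameter, and consider the polynomial system
\begin{equation}\label{eq:sys}
\begin{aligned}
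(H-m\cdot\omega)\psi_m+g_m(s,\psi)&=0&&(m\in\I_-),\\
\langle\psi_{\delta_j},\phi_j\rangle&=1&&(j=1,\dots,n)
\end{aligned}
\end{equation}
for $(\psi,\omega)\in X_\R^{\I_-}\times\R^n$, with values in $Y_\R^{\I_-}\times\R^n$.

At $s=0$ only the terms with $\kappa=0$ remain. Hence $g_m(0,\psi)$ involves only the $\psi_a$ with $|a|<|m|$. It vanishes for $|m|=1$, and $g_m(0,\psi^0)=G_m$ for $3\le|m|\le2N+1$. So $(\psi^0,\mathbf e)$ solves \eqref{eq:sys} at $s=0$. List the unknowns by taking first the pairs $(\psi_{\delta_j},\omega_j)$ and then the other $\psi_m$ by increasing length. The linearization at this solution is block triangular. Its diagonal blocks are the maps \eqref{eq:border} and the operators $H-\lambda_m$ with $|m|\ge3$, all of which are invertible. The implicit function theorem gives a smooth solution $(\psi(s),\omega(s))$. We set
\[
\Phi(z)=\sum_{m\in\I_-}z^m\psi_m(s(z))
\]
and write $\omega(z)$ for $\omega(s(z))$. Then \eqref{eq:Phi} is immediate.

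The rotations $z_j\mapsto e^{-\im\omega_jt}z_j$ preserve $s(z)$, so $\im D\Phi(z)(-\im\omega z)=\sum_{m\in\I_-}(m\cdot\omega)z^m\psi_m$. By \eqref{eq:sys}, the left side of \eqref{eq:prof} is therefore $\sum_{m\in\I\setminus\I_-}z^mg_m$. For $m\in\I_+$ we have $g_m=G_m+O(|z|^2)$ in $X$. The remaining terms are $O(|z|^2W(z))$ by Lemma \ref{lem:comb}.

Finally let $z=\zeta\delta_j$. Then $z^m=0$ for $m\in\I\setminus\{\delta_j\}$, and $g_{\delta_j}=|\zeta|^2\psi_{\delta_j}^3$. So $(\psi_{\delta_j},\omega_j)$ solves \eqref{eq:bs} with $\sigma=|\zeta|^2$, and $\Phi(z)=Q_{j\zeta}$.
\end{proof}

The next lemma provides the coordinates $z$ of Theorem \ref{thm:main} and the coordinates $w$ in which we make the estimates.

\begin{lemma}\label{lem:coo}
For $v$ in a small ball around $0$ in $X'$ there are unique small $z(v),w(v)\in\C^n$ such that $\eta=v-\sum_jQ_{jz_j}$ satisfies \eqref{eq:orth} and $\langle v-\Phi(w),\phi_j\rangle=0$ for all $j$. Both maps are smooth, have bounded first and second derivatives, vanish at $0$, and have differential $v\mapsto(\langle v,\phi_j\rangle)_j$ at $0$.
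\end{lemma}

\begin{proof}
The two expressions in \eqref{eq:orth} are smooth in $(v,z)$ and vanish at $(0,0)$. Their linear parts are $\Im(\langle v,\phi_j\rangle-z_j)$ and $-\Re(\langle v,\phi_j\rangle-z_j)$. The linear part of $\langle v-\Phi(w),\phi_j\rangle$ is $\langle v,\phi_j\rangle-w_j$. Apply the implicit function theorem, and shrink the ball.
\end{proof}

\section{Dispersion}\label{sec:disp}

In this section we assume (H1)--(H3) and (H4$'$), and $\epsilon$ is small. With $w(t)=w(u(t))$ we write
\[
u=\Phi(w)+f,\qquad f=P_cf .
\]
By \eqref{eq:apriori} and Lemma \ref{lem:coo}, $w$ is $C^1$ in time and
\begin{equation}\label{eq:small}
|w(t)|+|\dot w(t)|+\|f(t)\|_{H^1}\lesssim\epsilon\quad\text{for all }t.
\end{equation}

\begin{theorem}[Main estimates]\label{thm:est}
For all admissible $(p,q)$,
\begin{equation}\label{eq:est}
\|f\|_{L^p(\R_+,W^{1,q})}+\|W(w)\|_{L^2(\R_+)}\lesssim\epsilon .
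\end{equation}
Moreover there are $\eta_+\in H^1$ and $\rho_+\in[0,\infty)^n$, with at most one $\rho_{+j}\neq0$, such that as $t\to+\infty$
\begin{equation}\label{eq:asy}
\|f(t)-e^{\im t\Delta}\eta_+\|_{H^1}\to0,\qquad\|f(t)\|_{L^6}\to0,\qquad|w_j(t)|\to\rho_{+j}.
\end{equation}
\end{theorem}

\begin{proof}[Proof that Theorem \ref{thm:est} implies Theorem \ref{thm:main}]
By Proposition \ref{prop:H4} we may assume (H4$'$). Lemma \ref{lem:coo} gives the unique decomposition \eqref{eq:dec}, with $z(t)=z(u(t))=O(\epsilon)$. Together with \eqref{eq:apriori}, it also gives
\[
z_j=\langle u,\phi_j\rangle+O(\epsilon^2),\qquad\dot z_j=\langle\dot u,\phi_j\rangle+O(\epsilon^2)=-\im e_j\langle u,\phi_j\rangle+O(\epsilon^2).
\]
This proves claim (3).

The smooth $X$ valued function $\Phi(w)-\sum_jQ_{jw_j}$ vanishes on the coordinate axes, and $w(t)$ approaches one of them by \eqref{eq:asy}. So this function tends to $0$ along $w(t)$. The map $v\mapsto z(v)$ is Lipschitz and, by uniqueness, sends $\sum_jQ_{jw_j}$ to $w$. Hence
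\[
|z-w|\lesssim\Big\|u-\sum_jQ_{jw_j}\Big\|_{X'}\lesssim\|f\|_{L^6}+\Big\|\Phi(w)-\sum_jQ_{jw_j}\Big\|_X\to0 .
\]
It follows that $A:=\Phi(w)-\sum_jQ_{jz_j}$ tends to $0$ in $X\subset\Sigma_2$. Since $\eta=f+A$, claims (1) and (2) follow from \eqref{eq:small}--\eqref{eq:asy}, with $\widetilde\eta=f$.
\end{proof}

\subsection{Proof of the estimate \eqref{eq:est}}

The FGR enters through the following linear inequality.

\begin{lemma}[Lower bound for the radiation]\label{lem:key}
Let $T>0$ and let $a_m\in C^1([0,T],\C)$ for $m\in\I_+$. Set
\[
v=\sum_{m\in\I_+}\int_0^Te^{\im tH}a_m(t)P_cG_m\,dt,\qquad B=\sum_{m\in\I_+}\big(\|a_m\|_{L^\infty}+\|\dot a_m+\im\lambda_ma_m\|_{L^2}\big),
\]
with the norms taken on $(0,T)$. Then, with a constant independent of $T$,
\[
\sum_{m\in\I_+}\Gamma_m^{1/2}\|a_m\|_{L^2(0,T)}\lesssim\|v\|_{L^2}+B .
\]
\end{lemma}

\begin{proof}
The $\lambda_m$ are positive and distinct, and $[G_m]_\lambda$ is continuous. So we can fix disjoint compact intervals $J_m\subset(0,\infty)$, with $\lambda_m$ in the interior of $J_m$, such that $[G_m]_\lambda\ge\frac12\Gamma_m^{1/2}$ on $J_m$. Let $\widehat a_m(\lambda)=\int_0^Te^{\im t\lambda}a_m(t)\,dt$. Integration by parts gives
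\[
\im(\lambda-\lambda_m)\widehat a_m(\lambda)=e^{\im T\lambda}a_m(T)-a_m(0)-\int_0^Te^{\im t\lambda}(\dot a_m+\im\lambda_ma_m)\,dt .
\]
Outside $J_m$ the function $(\lambda-\lambda_m)^{-1}$ is bounded and square integrable. By Plancherel's theorem,
\begin{equation}\label{eq:tail}
\|\widehat a_m\|_{L^2(\R\setminus J_m)}\lesssim B .
\end{equation}
Next apply the projection $\mathbf 1_{J_m}(H)$ to $v=\sum_k\widehat a_k(H)P_cG_k$. The functions $[G_k]_\lambda$ are bounded on $J_m$, and $J_m\subset\R\setminus J_k$ for $k\ne m$. So \eqref{eq:spec} and \eqref{eq:tail} yield
\begin{align*}
\tfrac12\Gamma_m^{1/2}\|\widehat a_m\|_{L^2(J_m)}&\le\|(\mathbf 1_{J_m}\widehat a_m)(H)P_cG_m\|_{L^2}\\
&\le\|v\|_{L^2}+\sum_{k\ne m}\|(\mathbf 1_{J_m}\widehat a_k)(H)P_cG_k\|_{L^2}\lesssim\|v\|_{L^2}+B .
\end{align*}
Combine this with \eqref{eq:tail} and use Plancherel's theorem once more.
\end{proof}

We now write the equations. Set $r=\dot w+\im\omega w$ and $F=|u|^2u-|\Phi(w)|^2\Phi(w)$. By \eqref{eq:NLS} and \eqref{eq:prof},
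\begin{equation}\label{eq:full}
\im\dot f+\im D\Phi(w)r=Hf+\sum_{m\in\I_+}w^mG_m+\mathcal R(w)+F .
\end{equation}
Up to conjugations, $F$ is a sum of three products $v_1v_2f$ with $v_1,v_2\in\{u,\Phi(w)\}$. H\"older's inequality with $\frac56=\frac12+\frac16+\frac16$ and the embedding $H^1\subset L^6$ give
\[
\|v_1v_2f\|_{W^{1,6/5}}\lesssim\|v_1\|_{H^1}\|v_2\|_{H^1}\|f\|_{W^{1,6}} .
\]
Therefore
\[
\|\mathcal R(w)+F\|_{W^{1,6/5}}\lesssim\epsilon^2\Theta,\qquad\text{where }\Theta(t):=W(w(t))+\|f(t)\|_{W^{1,6}} .
\]

Pair \eqref{eq:full} with $\phi_j$. The terms $\dot f$ and $Hf$ drop out, and $\langle D\Phi(w)r,\phi_j\rangle=r_j+O(\epsilon^2|r|)$ by \eqref{eq:Phi}. So $|r|\lesssim\Theta$. Since $|m|\ge3$ on $\I_+$, it follows that
\begin{equation}\label{eq:mono}
\Big|\frac d{dt}w^m+\im\lambda_mw^m\Big|\lesssim|\omega(w)-\mathbf e|\,|w^m|+|w|^2|r|\lesssim\epsilon^2\Theta,\qquad m\in\I_+ .
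\end{equation}
Next apply $P_c$ to \eqref{eq:full}. This operator is bounded on $X$ and on $W^{1,6/5}$, and $\|P_cD\Phi(w)r\|_X\lesssim\epsilon^2|r|$ by \eqref{eq:Phi}. We obtain
\begin{equation}\label{eq:f}
\im\dot f=Hf+\sum_{m\in\I_+}w^mP_cG_m+h,\qquad h=P_ch,\quad\|h\|_{W^{1,6/5}}\lesssim\epsilon^2\Theta .
\end{equation}

Fix $T>0$ and let $S=\|\Theta\|_{L^2(0,T)}$, which is finite because $u\in L^2_{\rm loc}(\R,W^{1,6})$. We use Lemma \ref{lem:key} with $a_m=w^m$. By Duhamel's formula for \eqref{eq:f},
\[
v=\im e^{\im TH}f(T)-\im f(0)-\int_0^Te^{\im tH}h\,dt .
\]
Hence $\|v\|_{L^2}\lesssim\epsilon+\epsilon^2S$ by \eqref{eq:small} and \eqref{eq:dual}. Also $B\lesssim\epsilon+\epsilon^2S$ by \eqref{eq:small} and \eqref{eq:mono}. So (H4$'$) and Lemma \ref{lem:key} give
\begin{equation}\label{eq:one}
\|W(w)\|_{L^2(0,T)}\lesssim\sum_{m\in\I_+}\Gamma_m^{1/2}\|w^m\|_{L^2(0,T)}\lesssim\epsilon+\epsilon^2S .
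\end{equation}
Applying \eqref{eq:str} to \eqref{eq:f} and using \eqref{eq:one}, we get
\begin{equation}\label{eq:two}
\|f\|_{L^p((0,T),W^{1,q})}\lesssim\epsilon+\|W(w)\|_{L^2(0,T)}+\epsilon^2S\lesssim\epsilon+\epsilon^2S .
\end{equation}
For $(p,q)=(2,6)$ the last two inequalities add up to $S\lesssim\epsilon+\epsilon^2S$. Thus $S\lesssim\epsilon$ for small $\epsilon$, uniformly in $T$. Letting $T\to\infty$ in \eqref{eq:one} and \eqref{eq:two} proves \eqref{eq:est}. \qed

\subsection{Proof of the asymptotics \eqref{eq:asy}}

This part is routine, and we argue as in \cite{CM1,CM3}. By \eqref{eq:f}, \eqref{eq:est} and $\|Vf\|_{W^{1,6/5}}\lesssim\|f\|_{W^{1,6}}$, we have $\im\dot f+\Delta f\in L^2(\R_+,W^{1,6/5})$. By \eqref{eq:dual} for $-\Delta$, the function $e^{-\im t\Delta}f(t)$ is Cauchy in $H^1$ as $t\to+\infty$. Let $\eta_+$ be its limit. We have $\|e^{\im t\Delta}\eta_+\|_{L^6}\to0$, by the dispersive estimate and the density of Schwartz functions in $H^1$. This gives the first two limits in \eqref{eq:asy}.

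The function $W(w(t))$ is Lipschitz and square integrable, so it tends to $0$. Lemma \ref{lem:comb}(2) with $m=(N+2)\delta_j-(N+1)\delta_k$ then shows that
\begin{equation}\label{eq:min}
\min(|w_j(t)|,|w_k(t)|)\to0\quad\text{for }j\ne k .
\end{equation}
Since $\|f\|_{L^6}\to0$, we have $\langle\Phi(w),\overline f\rangle\to0$. By conservation of mass,
\[
\|\Phi(w(t))\|_{L^2}^2\to\ell:=\|u_0\|_{L^2}^2-\|\eta_+\|_{L^2}^2 .
\]
By \eqref{eq:Phi}, $\|\Phi(w)\|_{L^2}$ is comparable to $|w|$. So if $\ell=0$, then $w(t)\to0$. If $\ell>0$, then $\max_j|w_j(t)|$ is bounded away from $0$ for large $t$. By \eqref{eq:min} the maximum is eventually attained at a single index, and by continuity this index $j_0$ does not depend on $t$. Thus $w_j\to0$ for $j\ne j_0$, and so $\|Q_{j_0w_{j_0}}\|_{L^2}^2\to\ell$. The function $\sigma\mapsto\sigma\|\varphi_{j_0}(\sigma)\|_{L^2}^2$ has derivative $1$ at $0$, hence has a continuous inverse near $0$. Therefore $|w_{j_0}(t)|$ converges. This completes the proof of Theorem \ref{thm:est}. \qed

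\appendix
\section{Appendix: comparison of (H4) and (H4$'$)}\label{app}

Hypothesis (H4) refers to the coordinates $(z,\eta)$, with $\eta=P_c\eta$, used in Sect.~6 of \cite{CM1}. In this appendix the letters $z,\eta$ denote those coordinates. To state the hypothesis we recall their form.

First, by Lemma 2.4 and Sect.~4--5 of \cite{CM1},
\[
u=z\cdot\phi+\eta+K(z,\eta),
\]
where $K$ is a smooth $X$ valued map near the origin of $\C^n\times P_cL^2$, with $K(0)=0$, $DK(0)=0$ and $K(e^{\im\theta}z,e^{\im\theta}\eta)=e^{\im\theta}K(z,\eta)$.

Second, the Hamiltonian in these coordinates is (6.1)--(6.3) of \cite{CM1}. So at the points $(z,0)$ the vector field of \eqref{eq:NLS} has components
\begin{equation}\label{eq:nf}
\begin{aligned}
\im\dot z_j&=\widetilde\omega_j(s)z_j+O(|z|^{2N+2}),\\
\im\dot\eta&=\sum_{(\mu,\nu)\in M}z^\nu\overline z^\mu\,\overline{G_{\mu\nu}(s)}+O(|z|^{2N+2}),
\end{aligned}
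\end{equation}
where $s=(|z_1|^2,\dots,|z_n|^2)$. Here $\widetilde\omega$ is smooth and real with $\widetilde\omega(0)=\mathbf e$, and the $G_{\mu\nu}$ are smooth with values in $X$. The set $M\subset\N_0^n\times\N_0^n$ of \cite[Def.~2.5]{CM1} is finite, its elements satisfy $\nu-\mu\in\I$ and $\lambda_{\nu-\mu}>0$, and it contains $(m^-,m^+)$ for every $m\in\I_+$.

Write $G_{\mu\nu}$ for $G_{\mu\nu}(0)$. Hypothesis (H4) says that, for $|z|\le1$,
\begin{equation}\label{eq:H4}
\sum_{L>0}\Big[\sum_{(\mu,\nu)\in M,\ \lambda_{\nu-\mu}=L}z^\mu\overline z^\nu G_{\mu\nu}\Big]_L^2\sim\sum_{(\mu,\nu)\in M}|z^{\mu+\nu}|^2 .
\end{equation}

\begin{proposition}\label{prop:H4}
Assume {\rm(H1)--(H3)}. Then {\rm(H4$'$)} holds if and only if \eqref{eq:H4} holds for $z$ near $0$. In particular {\rm(H4)} implies {\rm(H4$'$)}.
\end{proposition}

\begin{proof}
For $a,m\in\I$ write $a\prec m$ if $|a_j|\le|m_j|$ for all $j$ and $|a|<|m|$. Let $\I_{\min}$ be the set of minimal elements of $\I_+$, and let $W_0=\sum_{m\in\I_{\min}}|z^m|$.

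\smallskip\noindent{\bf Step 1.} By Lemma \ref{lem:comb}(2), if $a\in\I$ and $\lambda_a>0$, then either $a\in\I_{\min}$ or $m\prec a$ for some $m\in\I_{\min}$. All lengths are odd. So a monomial $z^\nu\overline z^\mu$ with $\nu-\mu\in\I$ and $\lambda_{\nu-\mu}>0$ either equals $z^m$ with $m\in\I_{\min}$, or is $O(|z|^2W_0)$. Hence near $0$ the right sides of (H4$'$) and \eqref{eq:H4} are both comparable to $W_0^2$. Since the $\lambda_m$ are distinct, the left sides are respectively
\[
\sum_{m\in\I_{\min}}[G_m]_{\lambda_m}^2|z^m|^2\qquad\text{and}\qquad\sum_{m\in\I_{\min}}[G_{m^-m^+}]_{\lambda_m}^2|z^m|^2,
\]
up to errors $O(|z|^2W_0^2)$. It is therefore enough to prove that
\begin{equation}\label{eq:same}
[G_{m^-m^+}]_{\lambda_m}=[G_m]_{\lambda_m}\quad\text{for }m\in\I_{\min}.
\end{equation}

\smallskip\noindent{\bf Step 2.} Let $\Psi(z)=z\cdot\phi+K(z,0)$. By the chain rule, with $\dot z$ and $\dot\eta$ given by \eqref{eq:nf},
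\begin{equation}\label{eq:chain}
H\Psi+|\Psi|^2\Psi=\im D\Psi(z)\dot z+\im\dot\eta+\im D_\eta K(z,0)\dot\eta .
\end{equation}
Denote by $\Psi_a\in X$ the coefficient of $z^a$ in the Taylor series of $\Psi$ in $(z,\overline z)$. We have $\Psi_{\delta_j}=\phi_j$, and gauge covariance gives $\Psi_a=0$ for $a\notin\I$.

Fix $m\in\I_{\min}$, and let $a=m$ or $a\prec m$. In the second case $a\in\I_-$, by minimality. We compare the coefficients of $z^a$ in \eqref{eq:chain}. This monomial has degree at most $2N+1$ and is not divisible by any $|z_j|^2$. So in \eqref{eq:nf} we may drop the remainders and set $s=0$. The first term on the right of \eqref{eq:chain} then contributes $\lambda_a\Psi_a$. The second contributes $\overline{G_{m^-m^+}}$ if $a=m$, and $0$ otherwise.

The third term contributes nothing. Indeed $D_\eta K(0,0)=0$, so each of its monomials is a proper multiple of $z^\nu\overline z^\mu$ or of $\overline z^\nu z^\mu$ for some $(\mu,\nu)\in M$. If $z^a$ were such a multiple, we would have $\nu-\mu\prec m$ and $\nu-\mu\in\I_+$, contrary to the minimality of $m$. We conclude that
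\[
(H-\lambda_a)\Psi_a+\sum_{\substack{b,c,d\in\I\\z^b\overline{z^c}z^d\equiv z^a}}\Psi_b\overline{\Psi_c}\Psi_d=\begin{cases}0,&a\prec m,\\ \overline{G_{m^-m^+}},&a=m.\end{cases}
\]
In the sum we have $b,c,d\prec a$. For $a\prec m$ this is the recursion of Definition \ref{def:G}, so $\Psi_a=\psi_a^0$ by induction on $|a|$. The case $a=m$ now reads
\[
\overline{G_{m^-m^+}}=G_m+(H-\lambda_m)\Psi_m .
\]
By \eqref{eq:spec} and continuity, $[(H-\lambda_m)\Psi_m]_\lambda=|\lambda-\lambda_m|\,[\Psi_m]_\lambda$ for all $\lambda>0$. This vanishes at $\lambda=\lambda_m$, and \eqref{eq:same} follows.
\end{proof}

\end{document}
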